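\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\inv}{^{-1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\operatorname{id}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Winding numbers and Vuorinen's question]{On winding numbers and Vuorinen's question in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kauranen, Luisto and Tengvall proved that a proper branched covering of the $3$-ball with compact
  branch set is a homeomorphism. We give a short proof in which a count of winding numbers replaces
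  all $3$-manifold topology. The proof works in every odd dimension $n \ge 3$, and their
  theorem on mappings with empty branch set follows from it in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A continuous, open and discrete mapping $f$ from a domain of $\R^n$ into $\R^n$ is called a
\emph{branched covering}. The points at which it fails to be a local homeomorphism form its
\emph{branch set} $B_f$, and $f$ is \emph{proper} if compact subsets of its image have compact
preimages. In the plane, $z \mapsto z^2$ is a proper branched covering of the unit disk with a single
branch point. Vuorinen \cite[Remarks 3.7]{Vuorinen79} asked whether compact branching is a purely
planar phenomenon:
\begin{quote}
  For $n \ge 3$, is every proper branched covering of the open unit ball $B^n$ with compact
  branch set injective?
\end{quote}
The problem is also recorded in \cite[p.~193]{Vuorinen88} and, for quasiregular mappings, in
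\cite[Problem 7.66]{BBH}. Kauranen, Luisto and Tengvall \cite[Theorem 1.1]{KLT} answered it
affirmatively for $n=3$. Recently Zhong \cite{Zhong} did so for $n \ge 5$, and for quasiregular
mappings when $n=4$. The purpose of this note is to give an elementary proof of the three-dimensional
theorem. The same words prove it in all odd dimensions.

\begin{theorem}\label{thm:Odd}
  Let $n \ge 3$ be odd. Every proper branched covering $f \colon B^n \to f(B^n) \subset \R^n$ with
  compact branch set is a homeomorphism.
\end{theorem}

For $n=3$ the idea is as follows. If $f$ has degree $d \ge 2$, then near $\partial B^3$ it has a deck
transformation $g$ of some finite order $m \ge 2$. Take a closed surface $\Sigma$ far out in the image
which winds once around $f(0)$. Cut its preimage into $m$ pieces that are permuted cyclically by $g$.
Since $1$-cycles in a spherical shell bound, the cuts can be capped off, and the preimage becomes a sum
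$z + gz + \dots + g^{m-1}z$ of $m$ \emph{cycles}. The image of $z$ then winds $d/m$ times around $f(0)$.
But $z$ is homologous to a multiple of a large sphere, so this number must be a multiple of $d$.

The second main result of Kauranen, Luisto and Tengvall \cite[Theorem 1.2]{KLT} follows from
Theorem~\ref{thm:Odd} by taking a product with an interval.

\begin{theorem}\label{thm:NoBranch}
  Let $n \ge 2$. Every proper branched covering $f \colon B^n \to f(B^n) \subset \R^n$ with
  empty branch set is a homeomorphism.
\end{theorem}

Both statements are known, so we compare the proofs. The three-dimensional argument of \cite{KLT} produces
a torsion element in the fundamental group of a domain in $\R^3$. Such an element is then excluded by a
theorem of Papakyriakopoulos \cite[Corollary 31.8]{Papa}, which rests on his sphere theorem. The unbranched
case is treated separately in \cite{KLT}, by means of Eilenberg--MacLane spaces. Zhong, who refers to
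\cite{KLT} for $n=3$, uses for $n \ge 5$ cohomology at infinity, the Cartan--Leray spectral sequence,
Alexander duality and Swan's results on periodic group cohomology. None of these tools is needed here. We use
only the local index, lifting to covering spaces, and the homology of a sphere; the first two are also the
starting point of both earlier papers.

Several ideas are borrowed. Interlacing spherical shells with unions of fibers, and using the simple
connectivity of the shells to find an element of finite order, comes from \cite{KLT}.
Lemma~\ref{lemma:Deck} is a weak form of the regularity of the covering at infinity proved in
\cite[Section 3]{Zhong}. The alternating use of the operators $1-g$ and $1+g+\dots+g^{m-1}$ goes back to
Smith \cite{Smith}, and is familiar from chain-level proofs of the theorems of Borsuk--Ulam and Dold; see
e.g.\ \cite{HSSZ}. Lemma~\ref{lemma:Cutting} is in essence the computation $H_{2j}(\Z/m;\Z)=0$, $j \ge 1$,
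carried out on chains in the spirit of Hopf \cite{Hopf}. For odd $n$ it takes the place of Zhong's spectral
sequence. The role of parity is the same as in Smith theory, where an orientation-preserving homeomorphism of
prime period has a fixed point set of even codimension. Our contribution is the reduction of
Theorem~\ref{thm:Odd} to this short computation and one winding number.

\section{Preliminaries}

\subsection{Notation}

We write $B = B^n$, where $n \ge 3$. Chains are finite singular chains with integer coefficients, and $hc$
denotes the image of a chain $c$ under a map $h$. By a \emph{$0$-cycle} we mean a $0$-chain whose coefficients
sum to zero. The \emph{winding number} $w(z,y)$ of an $(n-1)$-cycle $z$ in $\R^n \setminus \{y\}$ is its class
in $H_{n-1}(\R^n \setminus \{y\}) = \Z$. It is locally constant in $y$ off the support of $z$.

A \emph{shell} is a set $A = \{x \in \R^n : r < \abs{x} < 1\}$ with $0<r<1$. Every compact subset of $B$ misses
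some shell. A shell deformation retracts to any sphere in it centered at the origin. Hence it is simply connected,
every $k$-cycle in it with $0 \le k \le n-2$ bounds in it, and every $(n-1)$-cycle in it is homologous to an
integer multiple of such a sphere.

\subsection{Branched coverings and their degree}

We recall the standard properties of the local index $i(x,f) \in \Z$ of a branched covering
$f \colon B \to \R^n$; see \cite{Vaisala} or \cite[Section I.4]{Rickman}. By the work of Chernavskii and
V\"ais\"al\"a, $f$ is sense-preserving or sense-reversing. Composing with a reflection if necessary, we always
assume the former. Then:
\begin{enumerate}[(i)]
\item $i(x,f) \ge 1$ for all $x \in B$, with equality if $x \notin B_f$.
\item If $D$ is a ball with $\overline D \subset B$, the cycle $S$ is its positively oriented boundary sphere,
  and $y \notin f(\partial D)$, then
  \[
    w(fS,y) = \sum_{x \in D \cap f\inv(y)} i(x,f).
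  \]
\end{enumerate}
The following consequences are well known. We include the proof for completeness.

\begin{lemma}\label{lemma:Degree}
  Let $f \colon B \to Y = f(B) \subset \R^n$ be a proper branched covering. There is an integer $d \ge 1$, the
  \emph{degree} of $f$, with the following properties.
  \begin{enumerate}[(a)]
  \item Each fiber of $f$ has at most $d$ points, and $f$ is a $d$-sheeted covering map over
    $Y \setminus f(B_f)$.
  \item If $z$ is an $(n-1)$-cycle in a shell $A$ and $y \in Y \setminus f(A)$, then $d$ divides $w(fz,y)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The fibers are compact and discrete, hence finite. For $y \in Y$ put $\mu(y) = \sum_{x \in f\inv(y)} i(x,f)$.
  If $Q \subset Y$ is a closed ball, then a large sphere $S$ in $B$ encloses the compact set $f\inv(Q)$, and by
  (ii) the function $\mu = w(fS,\cdot)$ is constant on $Q$. As $Y$ is connected, $\mu$ is a constant $d$.
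  In (b), the cycle $z$ is homologous in $A$ to a multiple of a sphere $S$ enclosing $f\inv(y)$, and
  $w(fS,y)=d$. This proves (b).

  By (i), the fiber over $y \in Y$ has at most $d$ points, and exactly $d$ if $y \notin f(B_f)$. In the latter
  case choose disjoint open neighborhoods $V_1,\dots,V_d$ of these points on which $f$ is injective. A point of
  the open set $\bigcap_j f(V_j)$ has one preimage in each $V_j$, and therefore no others. So this
  neighborhood of $y$ is evenly covered.
\end{proof}

\subsection{Lifting}\label{sec:Lifting}

Let $p \colon X \to Z$ be a $d$-sheeted covering map; the spaces need not be connected. Let $h \colon T \to Z$
be a continuous map of a simply connected and locally path-connected space. Whenever $p(x) = h(t)$, there is
exactly one lift of $h$ taking $t$ to $x$; see \cite[Propositions 1.33 and 1.34]{Hatcher}.

In particular a singular simplex in $Z$ has exactly $d$ lifts, and they restrict on each face to the $d$ lifts of
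that face. Thus, replacing every simplex of a cycle $\Sigma$ by the sum of its lifts, we obtain a cycle
$\widetilde\Sigma$ with $p\widetilde\Sigma = d\,\Sigma$. We call it the \emph{full lift} of $\Sigma$.

\section{Main Theorems}

\subsection{The result in odd dimensions}

Let $f \colon B \to Y = f(B) \subset \R^n$ be a proper branched covering with compact branch set. If its degree $d$
is one, then $f$ is injective and open, hence a homeomorphism. We therefore assume in this subsection that
$d \ge 2$, and derive a contradiction for odd $n$.

For any shell $A$, the compact set $f\inv(f(B \setminus A))$ misses some shell $A'$, and then
$f\inv(f(A')) \subset A$. Start from a shell $A_{n+1}$ that misses the compact set $f\inv(f(B_f \cup \{0\}))$ and
apply this observation repeatedly. We obtain shells $A_k$ such that
\begin{equation}\label{eq:Nest}
  A_k \subset U_k := f\inv(f(A_k)) \subset A_{k+1}, \qquad k = 0,\dots,n.
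\end{equation}

\begin{lemma}\label{lemma:Deck}
  There are an integer $m \ge 2$ and a continuous map $g \colon U_{n-1} \to U_{n-1}$ such that
  $f \circ g = f$, $g^m = \id$, and none of $g, \dots, g^{m-1}$ has a fixed point.
\end{lemma}

\begin{proof}
  Pick $a \in A_0$ and a second point $a' \ne a$ in its fiber. The shell $A_{n+1}$ is simply connected and $f$ maps
  it into $Y \setminus f(B_f)$. So $f|_{A_{n+1}}$ lifts through the covering of Lemma~\ref{lemma:Degree}(a) to a map
  $g \colon A_{n+1} \to B$ with $f \circ g = f$ and $g(a) = a'$.

  Since $U_n$ is a union of fibers, $g$ maps it into itself. Hence all iterates $g^j$ are defined on $A_n$. Like the
  identity, they are lifts of $f|_{A_n}$. By uniqueness of lifts, each $g^j$ fixes either all points of $A_n$ or none.
  The fiber of $a$ is a finite subset of $A_n$ which $g$ maps into itself, so it contains a periodic point. Let
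  $m \ge 1$ be the least integer for which $g^m$ has a fixed point in $A_n$. Then $g^m = \id$ on $A_n$, and $m \ge 2$
  because $g(a) \ne a$. Now restrict $g$ to $U_{n-1} \subset A_n$.
\end{proof}

The map $g$ preserves each of $U_0, \dots, U_{n-1}$. On the chains of these sets consider the operators
\[
  \sigma = 1 + g + \dots + g^{m-1}, \qquad \tau = 1-g, \qquad
  \rho_k =
  \begin{cases}
    \sigma, & k \text{ even},\\
    \tau, & k \text{ odd}.
  \end{cases}
\]
They commute with $\partial$, and $\sigma\tau = \tau\sigma = 0$. Conversely, for a chain $u$ in $U_0$,
\begin{equation}\label{eq:Exact}
  \rho_{k+1} u = 0 \quad \Longrightarrow \quad u = \rho_k c \ \text{ for some chain $c$ in $U_0$.}
\end{equation}
Indeed, the singular simplices fall into orbits $s, gs, \dots, g^{m-1}s$ of $m$ distinct elements, so it suffices to
consider $u = \sum_{j=0}^{m-1} a_j g^j s$. If $\tau u = 0$, then the $a_j$ are equal and $u = \sigma(a_0 s)$.
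If $\sigma u = 0$, then $\sum_j a_j = 0$, so $u = \sum_j a_j (g^j-1)s$, and each $g^j - 1$ is a multiple of $\tau$.

The next lemma does the capping described in the introduction. It says that \eqref{eq:Exact} also holds for cycles,
if we allow a little more room.

\begin{lemma}\label{lemma:Cutting}
  Let $0 \le k \le n-1$, and let $u$ be a $k$-cycle in $U_0$ with $\rho_{k+1}u = 0$. Then $u = \rho_k z$ for some
  $k$-cycle $z$ in $U_k$.
\end{lemma}

\begin{proof}
  We use induction on $k$. By \eqref{eq:Exact}, $u = \rho_k c$ for a $k$-chain $c$ in $U_0$. If $k=0$, the coefficient
  sum of $u = \sigma c$ is $m$ times that of $c$, so $z=c$ is a $0$-cycle.

  If $k \ge 1$, then $\partial c$ is a $(k-1)$-cycle in $U_0$ with $\rho_k \partial c = \partial u = 0$. By induction,
  $\partial c = \rho_{k-1} z'$ for a $(k-1)$-cycle $z'$ in $U_{k-1} \subset A_k$. As $k-1 \le n-2$, we have
  $z' = \partial b$ for a chain $b$ in the shell $A_k \subset U_k$. Then $z = c - \rho_{k-1} b$ is a cycle in $U_k$, and
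  $\rho_k z = \rho_k c = u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Odd}]
  The compact set $K = f(B \setminus A_0) \subset Y$ contains $y_0 = f(0)$. Take a rectilinear triangulation of $\R^n$
  in which $y_0$ is interior to an $n$-simplex, so fine that all closed simplices meeting $K$ lie in $Y$. Order the
  vertices, so that simplicial chains are also singular chains. Let $\Sigma$ be the boundary of the sum of the positively
  oriented $n$-simplices that meet $K$. An $(n-1)$-face meeting $K$ belongs to two of these simplices and cancels. Hence
  $\Sigma$ is a cycle in $Y \setminus K \subset f(A_0)$, and $w(\Sigma,y_0) = 1$.

  The full lift $\widetilde\Sigma$ is an $(n-1)$-cycle in $U_0$. Since $g$ permutes the lifts of each simplex,
  $\tau\widetilde\Sigma = 0$. As $n$ is odd, $\rho_n = \tau$ and $\rho_{n-1} = \sigma$, so Lemma~\ref{lemma:Cutting} gives
  $\widetilde\Sigma = \sigma z$ for a cycle $z$ in $U_{n-1} \subset A_n$. Applying $f$ and using $f \circ g = f$, we get
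  $d\,\Sigma = m\, fz$. Therefore
  \[
    w(fz,y_0) = d/m ,
  \]
  which lies strictly between $0$ and $d$. But $y_0 \notin f(A_n)$ by the choice of $A_{n+1}$, so $d$ divides
  $w(fz,y_0)$ by Lemma~\ref{lemma:Degree}(b). This contradiction shows that $d=1$.
\end{proof}

\begin{remark}
  At the end of Section 3.1 of the 2019 preprint version of \cite{KLT} it is asked whether the image may be an arbitrary
  $3$-manifold. The proof above shows that, for odd $n \ge 3$, it may be any $n$-manifold $Y$ without boundary.

  Suppose first that $Y$ is oriented. It is connected and noncompact, so $H_n(Y)=0$ \cite[Proposition 3.29]{Hatcher}.
  Hence, for an $n$-chain $P$ with $\partial P$ missing $y$, we may define $w(\partial P,y)$ as the class of $P$ in
  $H_n(Y, Y \setminus \{y\}) = \Z$. This suffices, since the image of an $(n-1)$-cycle in $B$ bounds in $Y$. Properties (i)
  and (ii) hold for oriented manifolds \cite{Vaisala}. For $\Sigma$ take the boundary of a chain representing the
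  orientation class in $H_n(Y, Y \setminus K)$ \cite[Lemma 3.27]{Hatcher}. Nothing else changes.

  If $Y$ were nonorientable, $f$ would lift to a proper branched covering, with the same branch set, into the orientation
  double cover. The lift is open and closed, hence onto, and so a homeomorphism by the oriented case. Thus $B$ would carry a
  free involution $\iota$. The quotient map of $B \times B \times (-1,1) \cong B^{2n+1}$ by the orientation-preserving free
  involution $\iota \times \iota \times \id$ would then contradict the oriented case.
\end{remark}

\subsection{The case of an empty branch set}

\begin{proof}[Proof of Theorem \ref{thm:NoBranch}]
  For odd $n$ this is contained in Theorem~\ref{thm:Odd}. For even $n \ge 2$, the map
  \[
    f \times \id \colon B^n \times (-1,1) \to f(B^n) \times (-1,1) \subset \R^{n+1}
  \]
  is a proper local homeomorphism, and its domain is homeomorphic to $B^{n+1}$. It is injective by Theorem~\ref{thm:Odd}.
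  Hence the open map $f$ is injective, and so a homeomorphism onto its image.
\end{proof}

The product of a nonempty branch set with $(-1,1)$ is not compact, so this device says nothing about branched mappings in
even dimensions. The following example shows that the parity assumption is essential to the method.

\begin{example}
  Let $n \ge 4$ be even, let $m \ge 2$, and let $g$ be multiplication by $e^{2\pi i/m}$ on $\R^n = \mathbb C^{n/2}$. It
  generates a free action on every shell. An invariantly triangulated sphere is a $g$-invariant cycle with winding number one
  about the origin. It is not of the form $\sigma z$ for a cycle $z$ in a shell, because $w(\sigma z,0) = m\, w(z,0)$.
  For even $n \ge 6$ the question is settled in \cite{Zhong} by using the embedding of the image in $\R^n$. To our knowledge
  it remains open for general branched coverings when $n=4$.
\end{example}

\end{document}
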